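\documentclass[a4paper]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry,enumitem,tikz}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\Zt}{\mathbb{Z}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\StL}{\mathbb{D}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\title{Log Floer cohomology of surfaces via a contracting homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirchhoff-Lukat has defined a Floer cohomology for curves in an oriented log symplectic surface, using lunes that may cross the vanishing locus. This article gives a short, self-contained proof of the main theorem of that theory: the differential squares to zero, and its cohomology is invariant under isotopies fixing the vanishing locus. We close a lifted arc up to a circle in the plane, where a count of lunes provides a contracting homotopy. This yields a formula for the cohomology in terms of the endpoints of lifted arcs, from which invariance can be read off.
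\end{abstract}

\maketitle

MSC codes: 53D40, 53D17

Keywords: log symplectic surfaces, combinatorial Floer cohomology, lunes

\tableofcontents

\section{Introduction}

A log symplectic structure on a surface $M$ is a Poisson bivector which vanishes transversely along a union of circles $Z$. On closed oriented surfaces these structures were classified by Radko \cite{Rad02}, and Kirchhoff-Lukat \cite{KL22} extended Lagrangian intersection Floer cohomology to them. The differential counts ordinary lunes together with \emph{crossing lunes}, which pass from one side of $Z$ to the other through a common point of the two Lagrangians. Our aim is an elementary proof of the main result of that work, \cite[Theorem 3.17]{KL22}. The definitions are recalled in Section~\ref{sec:setup}.

\begin{thm*}\textbf{\emph{(Theorem \ref{thm:main})}}
Let $\alpha,\beta$ be embedded circles in a closed oriented log symplectic surface, each meeting $Z$ and transverse to it. Then the log Floer differential squares to zero, and $HF(\alpha,\beta)$ is invariant under moving $\alpha$ and $\beta$ by isotopies that fix $Z$.
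\end{thm*}

The proof in \cite{KL22} performs a surgery on $M$ which turns crossing lunes into ordinary ones, and then invokes a version for arcs of two theorems from the memoir of de Silva, Robbin and Salamon \cite[Theorems 9.1, 9.2]{dSRS14}. There, invariance is proved by making the isotopy generic and determining how all lune counts change when two intersection points appear or disappear. Azam and Blanchet \cite[Theorem 2.7]{AB19} also proceed through such elementary moves, while Abouzaid \cite{Abo08} constructs quasi-isomorphisms using the $A_\infty$-structure.

Here we compute the cohomology outright, so the lunes of two isotopic configurations never have to be compared. In Section~\ref{sec:plane} we prove one identity, $d\eta+\eta d=\id$, for a circle and a line in the plane. It comes from the same count as $d^2=0$. By closing up a line to a circle, we deduce that the Floer cohomology of two lines has dimension at most one. In Section~\ref{sec:half} we apply this in the universal covers of the symplectic components. In Section~\ref{sec:closed} we split each crossing lune into two ordinary ones, which replaces the surgery and exhibits the log Floer complex as a mapping cone. The outcome is the formula \eqref{eq:HF}, whose ingredients depend only on the endpoints of lifted arcs. An isotopy fixing $Z$ does not move these endpoints.

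Several ingredients are borrowed. The pairing of broken lunes through \emph{hearts} is the usual proof of $d^2=0$ on surfaces; see \cite[Section 10]{dSRS14}, which builds on de Silva's thesis, and \cite[Lemma 2.11]{Abo08}. That discs bounded by one Lagrangian contribute a multiple of the identity to $d^2$ goes back to Oh \cite{Oh95}, and a circle meeting a line twice is the standard example \cite{Aur09}. Our identity is a combinatorial form of the familiar principle that such discs can force Floer cohomology to vanish; compare \cite{CO06}. Splitting a Floer complex by pairs of lifts is also standard. What we add is the use of this identity, after closing up, in place of the analysis of isotopies, together with the mapping cone description. None of these works is needed in the proofs, which use only basic topology of surfaces.

\section{Oriented log symplectic surfaces and their lunes}\label{sec:setup}

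\subsection{Lagrangians and admissible perturbations}

Let $M$ be a closed surface with area form $\omega_0$, and let $\pi=h\,\omega_0^{-1}$, where $0$ is a regular value of $h$. Put $Z=h^{-1}(0)$ and $M_\pm=\{\pm h\geq0\}$. We always orient $M_\pm$ by $\pm\omega_0$, that is, by $\omega=\pi^{-1}$. Around each circle of $Z$ there are $\omega_0$-oriented coordinates $(x,\theta)$ with $\pi=cx\,\partial_x\wedge\partial_\theta$ and $c>0$ \cite{Rad02}. In these coordinates $M_\pm=\{\pm x\geq 0\}$.

A \emph{Lagrangian} will be an oriented embedded circle which meets $Z$ and is transverse to it. (The proof applies equally to finite disjoint unions of these.) As in \cite[Section 3.1]{KL22}, an \emph{isotopy fixing $Z$} is an isotopy of $M$ which starts at the identity and fixes each point of $Z$ at all times.

For Lagrangians $\alpha,\beta$ write $Q=\alpha\cap\beta\cap Z$. Near $z\in Q$ the two curves are graphs $\theta=\theta_\alpha(x)$ and $\theta=\theta_\beta(x)$.

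\begin{defn}
The pair $(\alpha,\beta)$ is \emph{positive} if $\alpha$ is transverse to $\beta$ and $\theta_\beta'(0)>\theta_\alpha'(0)$ at every $z\in Q$.
\end{defn}

A Hamiltonian is \emph{admissible} if near $Z$ it equals $H=fx$ with $f>0$. Its vector field is $cf(0,\theta)\,x\,\partial_\theta+O(x^2)$, so its flow $\phi^t_H$ fixes $Z$ and adds $cf(0,\theta)\,t$ to the slope of a curve at $(0,\theta)$. The log Floer complex of two arbitrary Lagrangians is by definition that of $(\alpha,\phi^t_H(\beta))$, where $t$ is large enough for the slope inequalities to hold and the perturbed curves are transverse. It therefore suffices to treat positive pairs.

\subsection{Lunes and the log Floer differential}

Two transverse curves $\alpha,\beta$ in an oriented surface divide a neighbourhood of an intersection point into four quadrants. Call a quadrant \emph{initial} if turning across it in the positive sense leads from $\beta$ to $\alpha$, and \emph{final} otherwise. The two kinds alternate.

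\begin{defn}
A \emph{bigon} from $p$ to $q$ is an orientation-preserving local embedding $u$ of a closed disc, whose oriented boundary runs along $\alpha$ from $q$ to $p$ (the \emph{$\alpha$-side}) and then along $\beta$ from $p$ to $q$ (the \emph{$\beta$-side}). It is a \emph{lune} if both corners are \emph{convex}, meaning that they fill one quadrant. It is a \emph{heart} if one corner is convex and the other is \emph{reflex}, meaning that it fills three. Bigons are taken up to reparametrisation.
\end{defn}

With the smooth structure pulled back by $u$, a lune is an immersion of the half disc $\StL=\{s+it : s^2+t^2\leq1,\ t\geq0\}$ with $u(1)=p$ and $u(-1)=q$, so these are the smooth lunes of \cite{KL22}. A lune occupies an initial quadrant at $p$ and a final one at $q$, and the intersection signs at $p$ and $q$ are opposite.

\begin{defn}[\cite{KL22}]
Let $(\alpha,\beta)$ be a positive pair and $p,q\in(\alpha\cap\beta)\setminus Z$. A \emph{crossing lune} from $p$ to $q$ is a smooth map $u:\StL\to M$ with the boundary conditions and convex corners of a lune, such that:
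\begin{enumerate}[label=(\roman*)]
\item $u^{-1}(Z)$ is a finite, possibly empty, union of segments $I_j=\{s=s_j\}$, each mapped to a point of $Q$;
\item off these segments, $u$ is an immersion preserving the orientation given by $\omega$;
\item $x\circ u$ vanishes to exactly first order along each $I_j$.
\end{enumerate}
Crossing lunes are taken up to reparametrisation of the complement of the collapsed segments.
\end{defn}

Condition (iii) is the coordinate form of the requirement in \cite{KL22} that $u_*$ takes the Euler field $(s-s_j)\partial_s$ to $x\partial_x$ along $I_j$.

\begin{defn}[\cite{KL22}]
For a positive pair, $CF(\alpha,\beta)$ is the $\Zt$-vector space with basis $\alpha\cap\beta$. A point off $Z$ has degree $0$ if the tangent vectors of $\beta$ and $\alpha$, in this order, form a positive basis for $\omega$. All other points have degree $1$. The \emph{log Floer differential} is $\partial p=\sum_q n(p,q)\,q$, where $n(p,q)$ counts crossing lunes from $p$ to $q$ modulo $2$, and $n(p,q)=0$ if $p$ or $q$ lies in $Z$.
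\end{defn}

\section{Computing log Floer cohomology}\label{sec:cohom}

\subsection{Curves in the plane}\label{sec:plane}

A \emph{line} means a properly and smoothly embedded copy of $\R$ in $\R^2$. We use the following form of the argument principle:
\begin{itemize}
\item[(W)] For an orientation-preserving local embedding $u:D\to\R^2$ of a closed disc, the number of preimages of a point off $u(\partial D)$ equals the winding number of $u|_{\partial D}$ around it.
\end{itemize}

Let $A\subset\R^2$ be an embedded circle and $B$ a line transverse to it. Fix a point $*\in A\setminus B$ in the closure of an unbounded component of $\R^2\setminus(A\cup B)$. The \emph{weight} of a bigon between $A$ and $B$ is the number of times its boundary passes through $*$.

\begin{lem}\label{lem:circle}
There are finitely many lunes of weight $0$ or $1$. Let $d$ and $\eta$ be the endomorphisms of $\Zt^{A\cap B}$ which count lunes of weight $0$ and of weight $1$, respectively. Then
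\[
d^2=0,\qquad d\eta+\eta d=\id .
\]
In particular, $(\Zt^{A\cap B},d)$ is acyclic.
\end{lem}

\begin{proof}
The sides of a lune never turn back, so only finitely many boundary loops have weight at most $1$. Triangulate the plane with $A\cup B$ in the $1$-skeleton. By (W), a lune with a given boundary loop is glued along edges from a prescribed finite collection of copies of triangles. This proves finiteness.

By (W) again, a locally embedded disc with boundary in $A\cup B$ misses the unbounded components of $\R^2\setminus(A\cup B)$. Its interior has open image, and therefore avoids $*$.

Fix $p,q\in A\cap B$ and $k\in\{0,1\}$. A \emph{broken lune} is a pair $(u,v)$ of total weight $k$, where $u$ is a lune from $p$ to some point $r$ and $v$ is a lune from $r$ to $q$. We must show that the number of broken lunes is odd precisely when $p=q$ and $k=1$.

\emph{Gluing.} At $r$, the lune $u$ occupies a final quadrant and $v$ an initial one, so they share exactly one ray. Say that $(u,v)$ has \emph{type} $L\in\{A,B\}$ if this ray lies in $L$. The $L$-sides of $u$ and $v$ both leave $r$ along this ray. Hence one is an initial segment of the other, and $u$ and $v$ lie on opposite sides of it. Glue the two domains along this segment, the \emph{seam}. We obtain a locally embedded disc, in which the two corners at $r$ have merged into a smooth boundary point. Apart from its ends the seam is interior, so it avoids $*$, and the new boundary passes through $*$ exactly $k$ times.

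If the two $L$-sides have the same length, call $(u,v)$ \emph{exceptional}. Otherwise a quadrant and a half-plane meet at the far end of the seam, and the glued disc is a heart of weight $k$ from $p$ to $q$.

\emph{Cutting.} Conversely, let $g:D\to\R^2$ be such a heart, and let $L\in\{A,B\}$. The set $g^{-1}(L)$ is a compact $1$-manifold. Its boundary consists of the convex corner and of the points where it meets the interior of the other side. The component starting at the convex corner runs along the whole $L$-side and enters $\Int D$ at the reflex corner. It is an embedded arc, so it cannot return to the $L$-side, and it ends at an interior point of the other side. Cut $D$ along the part of this arc beyond the reflex corner (Figure~\ref{fig}, left). The cut divides the reflex corner into a quadrant and a half-plane, and creates two convex corners at its other end. The two pieces form a non-exceptional broken lune of type $L$.

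The seam of a glued heart is exactly such a cut, so the two constructions are mutually inverse. Each heart thus comes from one broken lune of type $A$ and one of type $B$, and the number of non-exceptional broken lunes is even.

\emph{Exceptional pairs.} Here $p=q$, and two quadrants merge at each end of the seam. The boundary of the glued disc is then an immersed loop in the curve other than $L$. A line contains no such loop, so $L=B$ and the boundary is a $k$-fold covering of $A$. This forces $k=1$. By (W) and openness, the glued disc maps bijectively onto the closed disc $E$ bounded by $A$. So $u$ and $v$ are the two pieces into which $E$ is cut by the arc of $B\cap E$ ending at $p$. Conversely, every $p$ is an end of exactly one such arc. If $r$ is its other end, the two pieces are a lune from $p$ to $r$ and a lune from $r$ to $p$, of total weight $1$. Hence there is one exceptional pair if $p=q$ and $k=1$, and none otherwise.
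\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!20] (0,0)--(2,0) arc (180:360:0.5) arc (0:180:1.5);
\draw[very thick] (0,0)--(2,0);
\draw (2,0) arc (180:360:0.5) arc (0:180:1.5);
\draw[very thick,dashed] (2,0)--(3,0);
\draw[dashed] (2,0) arc (0:180:0.5);
\node[below left] at (0,0) {$q$};
\node[below left] at (2,0) {$p$};
\node[below] at (0.7,0) {$A$};
\node[above] at (1.5,1.5) {$B$};
\begin{scope}[shift={(7,0)}]
\draw[dotted] (0,0) circle (1);
\draw[very thick] (-1.5,0)--(1.5,0) arc (0:180:1.5);
\draw (0,-1.4)--(0,-1) to[out=90,in=270] (-0.5,0)
  arc (180:0:0.25) arc (180:360:0.25) to[out=90,in=270] (0,1)--(0,2);
\fill (0,1.5) circle (1.6pt) node[above left] {$w$};
\fill (45:1.5) circle (1.6pt) node[above right] {$*$};
\node[left] at (-1.5,0.3) {$\bar A$};
\node[right] at (0,-1.3) {$\bar B$};
\end{scope}
\end{tikzpicture}
\caption{Left: a heart and its two cuts. Right: closing up a line.}\label{fig}
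\end{figure}

\begin{prop}\label{prop:lines}
Let $A,B\subset\R^2$ be lines which meet transversely in finitely many points. Then there are finitely many lunes between them, their count $d$ makes $C=\Zt^{A\cap B}$ a complex, and $\dim H(C)\leq1$.
\end{prop}

\begin{proof}
Assume $A\cap B\neq\emptyset$, and let $A_0\subset A$ and $B_0\subset B$ be the smallest segments containing $A\cap B$. Every lune has its sides in $A_0$ and $B_0$. Take a round circle, transverse to both lines, which encloses $A_0\cup B_0$. Follow each of the four tails of $A$ and $B$ until it first meets this circle, and from there continue it radially instead. This turns $B$ into a line $\bar B$. The two new tails of $A$ divide a larger concentric circle into two arcs, one of which meets $\bar B$ at most once. Close $A$ up along that arc to a circle $\bar A$, round off the corners, and choose $*\notin\bar B$ on the arc (Figure~\ref{fig}, right).

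Let $\bar C$ be the acyclic complex which Lemma~\ref{lem:circle} assigns to $(\bar A,\bar B,*)$. A lune of weight $0$ with both corners in $A\cap B$ has its sides in $A_0$ and $B_0$, so these are exactly the lunes of $(A,B)$. If there is no new intersection point, then $C=\bar C$ and we are done.

Otherwise there is a single new point $w$. It is an outermost intersection point both on the interval $\bar A\setminus\{*\}$ and on $\bar B$. So all lunes of weight $0$ with a corner at $w$ occupy the same quadrant there. If this quadrant is final, then $\Zt w$ is a subcomplex of $\bar C$ with quotient $C$. If it is initial, then $C$ is a subcomplex with quotient $\Zt w$. In both cases $C$ is a complex, and the long exact sequence gives $\dim H(C)=1$.
\end{proof}

\subsection{One side of the vanishing locus}\label{sec:half}

Fix a positive pair $(\alpha,\beta)$ in $M$. Let $C_\pm$ be spanned by the intersection points in $\Int M_\pm$, and let $d_\pm:C_\pm\to C_\pm$ count the lunes in $\Int M_\pm$.

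At $z\in Q$, exactly one quadrant $V_z^\pm$ lies in $M_\pm$, namely the wedge between the two graphs. By positivity both wedges are final for $\omega_0$. For our orientations of $M_\pm$ this says:
\begin{equation}\label{eq:wedge}
V_z^+\text{ is final},\qquad V_z^-\text{ is initial}.
\end{equation}
Consider lunes which lie in $\Int M_\pm$ except for one corner at $z$. Let $a_z:C_+\to\Zt$ count those from $p$ to $z$ in $M_+$. Let $b_z\in C_-$ be the vector whose coefficient at $q$ counts those from $z$ to $q$ in $M_-$.

Since $\alpha$ and $\beta$ meet $Z$, their intersections with $M_\pm$ consist of arcs. A \emph{class} in $M_\pm$ is an orbit $\kappa=[A,B]$ under deck transformations, where $A$ and $B$ are lifts of an arc of $\alpha$ and an arc of $\beta$ to the universal cover $\tilde S$ of a component $S$ of $M_\pm$. Each point of $\alpha\cap\beta\cap M_\pm$ has a class, given by the two lifts through any of its preimages. In particular, $z\in Q$ has a class $\kappa_+(z)$ in $M_+$ and a class $\kappa_-(z)$ in $M_-$. Let $C_\kappa\subset C_\pm$ be spanned by the points of class $\kappa$ off $Z$, and put
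\[
\chi(\kappa)=\dim C_\kappa^0-\dim C_\kappa^1 .
\]

\begin{prop}\label{prop:half}
The counts $d_\pm$, $a_z$ and $b_z$ are finite, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $(C_\pm,d_\pm)$ is a direct sum of complexes $C_\kappa$ with $\dim H(C_\kappa)\leq1$. Thus $H(C_\kappa)$ has a single generator $e_\kappa$, of degree $0$ or $1$, if $\chi(\kappa)=1$ or $-1$ respectively. Otherwise $\chi(\kappa)=0$ and $H(C_\kappa)=0$, and we set $e_\kappa=0$.
\item We have $a_zd_+=0$ and $d_-b_z=0$. In cohomology $[b_z]=e_{\kappa_-(z)}$, and for $e_\kappa\neq0$ we have $a_z(e_\kappa)=1$ if and only if $\kappa=\kappa_+(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\kappa=[A,B]$. Each lift projects bijectively onto its arc, so $A\cap B$ is identified with the set of points of class $\kappa$. A lune with a corner of class $\kappa$ has a unique lift whose $\alpha$-side lies in $A$, and the $\beta$-side of this lift lies in $B$. So both corners have class $\kappa$, and the lunes of class $\kappa$ are just the lunes between $A$ and $B$. The surface $\Int\tilde S$ is simply connected and non-compact, hence a plane, in which the interiors of $A$ and $B$ are lines. Now apply Proposition~\ref{prop:lines}, noting that $\chi(\kappa)$ is the Euler characteristic of $C_\kappa$.

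(ii) By the same lifting argument, $a_z$ vanishes on $C_\kappa$ for $\kappa\neq\kappa_+(z)$, and $b_z\in C_{\kappa_-(z)}$. So let $\kappa=\kappa_\pm(z)=[A,B]$, and write $z$ also for the common endpoint of $A$ and $B$ above it. Attach to $\Int\tilde S$ at $z$ a copy of the box
\[
W=\{-\varepsilon<\pm x\leq0,\ |\theta-\theta(z)|<\delta\},\qquad 0<\varepsilon\ll\delta\ll1 .
\]
The result is again a plane. In it $A$ and $B$ extend along the two graphs to lines with one additional intersection point, namely $z$.

Let $u$ be a lune between these lines which meets the closed set $W$. As $z$ is outermost on both lines, the boundary of $u$ meets $W$ at most in a corner at $z$. The function $\pm x\circ u$ has a minimum on $u^{-1}(W)$, and since $u$ is open on the interior of its domain, only that corner can be a minimum point. The minimum is therefore $0$, so all of $u^{-1}(W)$ consists of minimum points and equals that corner.

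By \eqref{eq:wedge}, the complex of the two extended lines is thus $C_\kappa\oplus\Zt z$ with differential
\[
p\mapsto d_+p+a_z(p)z,\ \ z\mapsto0\quad\text{for }M_+,
\qquad\qquad
p\mapsto d_-p,\ \ z\mapsto b_z\quad\text{for }M_- .
\]
By Proposition~\ref{prop:lines} these counts are finite and this map squares to zero, which gives $a_zd_+=0$ and $d_-b_z=0$. Suppose that $e_\kappa\neq0$. If $a_z(e_\kappa)$, respectively $[b_z]$, were zero, this complex would have two-dimensional cohomology, contradicting Proposition~\ref{prop:lines}. Hence $a_z(e_\kappa)=1$, respectively $[b_z]=e_\kappa$. If $e_\kappa=0$, there is nothing more to prove.
\end{proof}

\subsection{The closed surface}\label{sec:closed}

\begin{lem}\label{lem:split}
A crossing lune has at most one collapsed segment. The crossing lunes from $p$ to $q$ through $z\in Q$ correspond bijectively to the pairs formed by a lune from $p$ to $z$ counted by $a_z$ and a lune from $z$ to $q$ counted by $b_z$.
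\end{lem}

\begin{proof}
Suppose that $u$ collapses the segment $I$ to $z$. As $x\circ u$ vanishes to first order along $I$, a neighbourhood of $I$ is a rectangle $(-\varepsilon,\varepsilon)\times[0,1]$ with first coordinate $x\circ u$. On each level $x\neq0$ the immersion condition makes $\theta\circ u$ strictly monotone, running from $\theta_\alpha(x)$ to $\theta_\beta(x)$. So after shrinking $I$ to a point, the two halves of the rectangle become convex corners filling $V_z^+$ and $V_z^-$.

In the half facing $1\in\StL$, the oriented boundary arrives at $z$ along $\beta$ and leaves along $\alpha$, so this corner is final. By \eqref{eq:wedge}, that half maps to $M_+$ and the half facing $-1$ maps to $M_-$. The region between two consecutive segments would have to map both to $\Int M_+$ and to $\Int M_-$. Hence $I$ is the only segment, and it divides $u$ into two lunes as claimed.

Conversely, given two such lunes, replace their corners at $z$ by the single rectangle
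\[
(x,\tau)\mapsto\bigl(x,\,(1-\tau)\theta_\alpha(x)+\tau\theta_\beta(x)\bigr),\qquad |x|<\varepsilon,\quad 0\leq\tau\leq1 .
\]
This produces a crossing lune, and the two constructions are mutually inverse.
\end{proof}

\begin{thm}\label{thm:main}
Let $\alpha,\beta$ be Lagrangians in a closed oriented log symplectic surface. The log Floer differential on $CF(\alpha,\phi_H^t(\beta))$ is well defined, has degree one and satisfies $\partial^2=0$. Up to graded isomorphism, its cohomology $HF(\alpha,\beta)$ is independent of $H$ and $t$, and is unchanged when $\alpha$ and $\beta$ are each moved by an isotopy fixing $Z$.
\end{thm}

\begin{proof}
Rename $\phi^t_H(\beta)$ as $\beta$, so that the pair is positive. We have $CF(\alpha,\beta)=\Zt^Q\oplus C_+\oplus C_-$. By Lemma~\ref{lem:split}, the differential is zero on $\Zt^Q$, equals $d_-$ on $C_-$, and is given on $C_+$ by
\[
\partial p=d_+p+\sum_{z\in Q}a_z(p)\,b_z .
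\]
All counts are finite by Proposition~\ref{prop:half}. The two ends of a lune through $z$ have the same intersection sign for $\omega_0$, namely the opposite of that of $z$. They therefore have opposite signs for $\omega$, and $\partial$ has degree one. The identities $d_\pm^2=0$, $a_zd_+=0$ and $d_-b_z=0$ give $\partial^2=0$.

The long exact sequence of the subcomplex $C_-\subset C_+\oplus C_-$ and Proposition~\ref{prop:half} now yield
\begin{equation}\label{eq:HF}
HF(\alpha,\beta)\cong\Zt^Q\oplus\ker F\oplus\coker F,
\qquad
F(e_\kappa)=\sum_{z\in Q,\ \kappa_+(z)=\kappa}e_{\kappa_-(z)},
\end{equation}
where $F:H(C_+)\to H(C_-)$ is written on the basis of non-zero $e_\kappa$. The graded space $HF(\alpha,\beta)$ is thus determined by $Q$, the maps $\kappa_\pm$, and the function $\chi$ on the set of classes.

Since $\phi^t_H$ is itself an isotopy fixing $Z$, it remains to compare these data for two positive pairs $(\alpha,\beta)$ and $(\psi_1(\alpha),\psi'_1(\beta))$, where $\psi_t,\psi'_t$ are isotopies fixing $Z$. The two pairs have the same set $Q$. Both isotopies lift to isotopies $\tilde\psi_t,\tilde\psi'_t$ of each $\tilde S$ which start at the identity, commute with deck transformations and fix $\partial\tilde S$ pointwise. So
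\[
[A,B]\mapsto[\tilde\psi_1(A),\tilde\psi_1'(B)]
\]
is a bijection of classes. It leaves all endpoints in place, and hence respects $\kappa_\pm$.

Finally, $A$ separates $\tilde S$ into a left and a right side. The arc $B$ crosses from left to right at points of degree $0$, and from right to left at points of degree $1$. So $\chi([A,B])$ is determined by the sides on which $B$ lies near its two ends. Near an endpoint $y\notin A$, this is the side containing $y$. Near an endpoint $y\in A$, positivity says that it is the side containing the points of $\partial\tilde S$ just beyond $y$ in the direction $\pm\partial_\theta$, for $S\subset M_\pm$. The same boundary points serve for the second pair. The map $\tilde\psi_1$ fixes them and carries the left and right sides of $A$ to those of $\tilde\psi_1(A)$. Hence $\chi$ is preserved as well.
\end{proof}

\begin{ex}
Formula \eqref{eq:HF} recovers \cite[Proposition 3.19]{KL22}. Let $\alpha$ be a circle meeting $Z$ in $k$ points, and let $\beta=\phi(\alpha)$ with $\phi=\phi^t_H$. Each of the $k$ arcs of $\alpha$ gives a class $[A,\tilde\phi(A)]$. By the last paragraph of the proof, it has $\chi=1$ in $M_+$ and $\chi=-1$ in $M_-$. Any other class is $[A,\tilde\phi(A')]$ with $A'$ disjoint from $A$, and has $\chi=0$. So $F$ sends each positive arc to the sum of its two negative neighbours, which is the coboundary map of a circle with $k/2$ vertices. Therefore $HF^0(\alpha,\alpha)\cong\Zt$ and $HF^1(\alpha,\alpha)\cong\Zt^{k+1}$.
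\end{ex}

\section{Outlook}

Formula \eqref{eq:HF} describes log Floer cohomology as a graded vector space over $\Zt$. It would be interesting to know whether the products in the Fukaya category announced in \cite{KL22} can also be expressed through the generators $e_\kappa$ and the positions of endpoints.

\end{document}
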